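# Exact equivalence of vibrational and electronic localization transitions for disordered cubic harmonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the localization-delocalization transitions of the cubic harmonic lattice with random masses or random springs. At every disorder strength, for stable and unstable modes alike, we prove that the lattice has the same spectral phases, decay lengths and multifractal exponents of the local density of states as an electronic Anderson model with independent site energies. For mass disorder this is the standard cubic Anderson model. For spring disorder it is an Anderson model on the lattice of bonds. Where the localization length exponents exist, they agree exactly: at every mobility edge for springs, and at all but countably many transversal mobility edges for masses. Combined with a recent delocalization result for electrons, the equivalence shows that weak mass disorder produces both extended and localized modes.

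## I. Introduction

Anderson localization [1] is an interference effect, and it occurs for elastic waves as well as for electrons. In three dimensions, mobility edges are expected to separate localized from extended states, with critical properties fixed by symmetry [2]. Field theory suggests that vibrations and electrons share these properties [3].

The evidence for this has been mainly numerical. Pinski, Schirmacher, Whall and Römer [4,5] obtained the phase diagrams of the cubic harmonic lattice, including the unstable regions produced by negative masses or springs. They found a localization length exponent $\nu=1.550^{+0.020}_{-0.017}$. A later study of a related model gave $1.57\pm0.02$ [6], and the electronic value is close to $1.571$ [7].

References [4,5] also read the mass-disordered equation of motion as an Anderson model with a frequency-dependent potential. Mossa, Ruocco and Schirmacher [8] have recently rejected this step, because the resulting operator depends on its own eigenvalue. They report a different phase diagram and conclude that the acoustic sum rule puts classical waves in a disorder class of their own. The substitution does indeed leave a gap. The two problems have different resolvents and different spectral measures, and they approach a mobility edge from different directions.

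In this paper we close that gap and treat spring disorder in the same way. An exact identity compares the vibrational and electronic local densities of states in each sample (Theorem 1). We then show that the phase diagrams coincide (Theorem 2), compare the conductivities (Theorem 3), and prove the equality of the exponents (Theorem 4). These theorems use only standard spectral theory, for which we refer to Ref. [9]. As an application, we transfer the recent proof of extended electronic states [10] to random masses.

The algebraic duality between masses and springs goes back to Dyson [11]; see also Ref. [12]. Denisov [13] passed between operator pencils and Schrödinger operators with decaying potentials, for almost every coupling constant. Our comparison of spectra holds at every disorder strength and allows weights of either sign.

## II. Scalar model and its electronic partners

### A. The harmonic lattice

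We orient each bond of $\mathbb Z^3$ from its even to its odd end, and let $(\nabla u)_b$ be the difference of the displacement $u$ along the bond $b$. With $\lambda=\omega^2$, the stationary equation of motion is

$$\nabla^*K\nabla u=\lambda Mu. \tag{1}$$

The diagonal matrices $M$ and $K$ contain the masses $m_x$ and the spring constants $k_b$. As in Ref. [5], there are two cases:

- *Mass disorder:* $K=1$, and the $m_x$ are independent and uniform on $[1-\Delta m/2,\,1+\Delta m/2]$.
- *Spring disorder:* $M=1$, and the $k_b$ are independent and uniform on $[1-\Delta k/2,\,1+\Delta k/2]$.

Widths larger than 2 give unstable modes with $\lambda<0$.

For mass disorder, the extensions $v=\nabla u$ obey $\nabla M^{-1}\nabla^*v=\lambda v$. Both cases therefore have a real symmetric dynamical matrix

$$\mathcal D=BQ^{-1}B^*,\qquad Q=\operatorname{diag}(q_j),\qquad \|B\|^2=12, \tag{2}$$

with the following entries.

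| Disorder | Index $j$ | $B$ | $q_j$ |
|---|---|---|---|
| mass | site | $\nabla$ | $m_j$ |
| spring | bond | $\nabla^*$ | $1/k_j$ |

The matrix $Q^{-1}$ is bounded for every $\Delta k$ and for $\Delta m<2$. We call this the *bounded case*. For $\Delta m\ge2$, the operator $\mathcal D$ is unbounded, but almost surely self-adjoint on its maximal domain (Appendix A).

### B. The electronic partners

To each lattice we associate the tight-binding operator

$$h=h_\lambda=B^*B-\lambda Q, \tag{3}$$

considered at zero energy. It has constant nearest-neighbour hopping and independent site energies, and it obeys no sum rule. For $\lambda\ne0$, the maps

$$v=Bw,\qquad w=\lambda^{-1}Q^{-1}B^*v \tag{4}$$

are mutually inverse bijections between the formal solutions of $hw=0$ and those of $\mathcal Dv=\lambda v$.

For mass disorder, $h=H_W-E$, where $H_W$ is the standard Anderson Hamiltonian. It has hopping $-1$ and site energies $W\epsilon_x$, with $\epsilon_x=(1-m_x)/\Delta m$ uniform on $[-\frac12,\frac12]$, and

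$$E=\lambda-6,\qquad W=\lambda\,\Delta m. \tag{5}$$

Up to a reflection of the energy, this is the transformation of Ref. [4]. Each $\Delta m$ gives a straight line in the $(E,W)$ plane.

For spring disorder, $B^*B-2$ is the adjacency matrix of the line graph of $\mathbb Z^3$, a lattice of corner-sharing octahedra [14]. The partner is the Anderson model on that lattice at the fixed energy $-2$, with site energies $-\lambda/k_b$. Here $\lambda$ is simply the strength of the electronic disorder.

From now on $\lambda\neq0$ and $0<\eta\le\frac12$. Positive constants $c,C$ may depend on the disorder strength and, locally uniformly, on $\lambda$. They do not depend on $\eta$ or on the sample. The disorder average is written $\mathbb E$.

## III. Localization properties of the spectrum

### A. Local density of states

Let $\mu_j$ be the spectral measure of $\mathcal D$ for the vector $\phi_j=q_j^{-1}B\delta_j$. It weights a mode by $|\lambda u_j|^2$ for mass disorder, and by the squared tension in bond $j$ for spring disorder. The $\phi_j$ span a dense subspace of the range of $B$, so these measures determine the spectral type of $\mathcal D$ away from zero.

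We put $z=\lambda(1+i\eta)$ and

$$v=(\mathcal D-z)^{-1}\phi_j,\qquad \psi=(h-i\eta)^{-1}\delta_j .$$

Up to normalization, the broadened vibrational and electronic local densities of states (LDOS) are

$$\rho^{\rm v}_j=\eta\|v\|^2=\int\frac{\eta\,d\mu_j(t)}{(t-\lambda)^2+\lambda^2\eta^2},\qquad \rho^{\rm e}_j=\eta\|\psi\|^2=\operatorname{Im}\psi_j .$$

As a function of $h_{jj}$, the quantity $\rho_j^{\rm e}$ is a Lorentzian of area $\pi$. Since $h_{jj}$ has a bounded probability density, the average over $q_j$ alone satisfies

$$\mathbb E_j\,\rho^{\rm e}_j\le C. \tag{6}$$

**Theorem 1.** *(a) In the bounded case, for every sample and every $j$,*

$$C^{-1}\rho_j^{\rm e}\le\rho_j^{\rm v}\le C\rho_j^{\rm e}.$$

*(b) For $\Delta m\ge2$, $\rho^{\rm v}_j$ tends to zero in probability as $\eta\to0$ if and only if $\rho^{\rm e}_j$ does. Moreover, for every real $\alpha$,*

$$C_\alpha^{-1}|\ln\eta|^{-2|\alpha|}\le\frac{\mathbb E(\rho_j^{\rm v})^\alpha}{\mathbb E(\rho_j^{\rm e})^\alpha}\le C_\alpha|\ln\eta|^{2|\alpha|}.$$

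*Proof.* Define $w=\lambda^{-1}Q^{-1}(B^*v-\delta_j)$. From $(\mathcal D-z)v=\phi_j$ we obtain

$$Bw=(1+i\eta)v,\qquad hw=\delta_j+i\eta B^*v. \tag{7}$$

Also $\lambda w_j=\langle\phi_j,v\rangle-q_j^{-1}$, so that $\operatorname{Im}w_j=\eta\|v\|^2$. Summation by parts gives

$$w_j=\langle(h-i\eta)\psi,w\rangle=\overline{\psi_j}+i\eta\langle\psi,B^*v+w\rangle .$$

The imaginary part of this equation is

$$\|\psi\|^2+\|v\|^2=\operatorname{Re}\langle\psi,B^*v+w\rangle. \tag{8}$$

In the bounded case both $w$ and $Qw$ are square summable, which justifies the summation by parts. Furthermore,

$$|q_j|^{-1}\le\|\phi_j\|\le\|\mathcal D-z\|\,\|v\|,$$

and hence $\|w\|\le C\|v\|$. Equation (8) now gives $\|\psi\|^2+\|v\|^2\le C\|\psi\|\|v\|$, which proves (a).

For $\Delta m\ge2$, arbitrarily large regions of almost vanishing mass invalidate this estimate of $w$. We treat them in Appendix A. ∎

The multifractal exponents $x_\alpha$ of the LDOS are defined by $\mathbb E\rho^\alpha=\eta^{x_\alpha+o(1)}$. By Theorem 1, each of them exists for the lattice exactly when it exists for the partner, and the two values are equal. This holds on every stable or unstable phase boundary with $\lambda\ne0$.

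### B. Phase diagrams

We divide the values $\lambda\ne0$ into three nonrandom sets, using only the electronic model:

- $\mathcal E$: $\rho_j^{\rm e}$ does not tend to zero in probability as $\eta\to0$.
- $\mathcal L$: almost surely $\sup_\eta\|(h-i\eta)^{-1}\delta_j\|<\infty$ for all $j$.
- $\mathcal S$: the remaining values.

The first two conditions are the usual criteria for extended and localized electrons [9,15]. For mass disorder, the three sets are the intersections of the line (5) with the phases of the standard Anderson model.

**Theorem 2.** *For every $\Delta m>0$ or $\Delta k>0$, the spectrum of $\mathcal D$ is almost surely purely absolutely continuous on $\mathcal E$, pure point on $\mathcal L$, and purely singular continuous on $\mathcal S$. Every $\mu_j$ has positive density almost everywhere on $\mathcal E$.*

The statement allows any of the three parts to be empty. We prove it in Appendix B.

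For $\Delta m<2$, the operator $\mathcal D$ is unitarily equivalent, apart from its kernel, to $M^{-1/2}\nabla^*\nabla M^{-1/2}$. This is the "modulus-type" formulation advocated in Ref. [8]. By Theorem 2, its phase diagram cannot differ from the one obtained through (5).

The diagonal entries of this matrix are $6/m_x$. Equation (17) of Ref. [8], as printed, has instead $\sum_y(m_xm_y)^{-1/2}$, summed over the neighbours of $x$. That describes a different lattice, with correlated springs, and may explain the reported discrepancy.

### C. Existence of the transition

Theorem 2 allows us to import two results on $H_W$.

First, Klopp's weak-disorder bound [16] implies the following. For each $a>0$ there is $W_a>0$ such that, whenever $0<|W|<W_a$ and $|E|\ge6+a|W|$,

$$\sup_\eta\sum_x\mathbb E|\psi_x|^s<\infty\quad\text{for some }s\in(0,1).$$

Since $\|\psi\|^s\le\sum_x|\psi_x|^s$, monotone convergence shows that these points are of type $\mathcal L$.

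Second, there are $e_2,W_0>0$ such that every point with $-6+e_2/2<E<-6+e_2$ and $0<W<W_0$ is of type $\mathcal E$. In Appendix C we derive this pointwise statement from the main finite-volume proposition of the preprint [10].

**Corollary.** *(a) For every $\Delta m>2$ there is $\delta>0$ such that $\mathcal D$ almost surely has dense pure point spectrum in $-\delta<\omega^2<0$.*

*(b) For every sufficiently small $\Delta m>0$, $\mathcal D$ almost surely has purely absolutely continuous spectrum filling $e_2/2<\omega^2<e_2$, and dense pure point spectrum in*

$$\frac{12}{1-\Delta m/4}<\omega^2<\frac{12}{1-\Delta m/2}.$$

*Proof.* Insert (5) into the two statements above, taking $a=1/\Delta m$ for (a) and $a=1/4$ for (b). Theorem 2 then gives the spectral types.

Almost surely there are arbitrarily large cubes in which all masses are arbitrarily close to any given allowed value $m\neq0$. Wave packets in these cubes show that every $\lambda$ with $0<\lambda m<12$ lies in the spectrum. This covers all the stated intervals. ∎

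Only the absolutely continuous part of (b) relies on Ref. [10]. Part (a) shows that the pocket of extended unstable modes found in Refs. [4,5] stays away from zero frequency at every finite $\Delta m$.

## IV. Localization properties in transport

### A. Decay lengths and conductivity

Consider a bar with periodic cross section $N\times N$, with $N$ even. Let $\xi_N$ be the inverse of the smallest nonnegative Lyapunov exponent, which is the length computed by the transfer-matrix method.

For mass disorder, the lattice and its partner obey the same equation. For spring disorder, the maps (4) have finite range and bounded coefficients, so they preserve the exponential growth rate of every solution. In both cases, $\xi_N$ and the localization length $\xi=\limsup_N\xi_N$ therefore equal those of the partner.

For a random matrix $F$, we define

$$\|F\|_*^2=\sum_{i\in\text{unit cell}}\ \sum_j\left(1+|\mathbf r_i-\mathbf r_j|^2\right)\mathbb E|F_{ij}|^2 .$$

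Up to normalization, the Kubo-Greenwood conductivities at broadening $\eta$ are

$$\sigma^{\rm v}=\eta^2\|(\mathcal D-z)^{-1}\|_*^2,\qquad \sigma^{\rm e}=\eta^2\|(h-i\eta)^{-1}\|_*^2 .$$

The term 1 in the weight is included for convenience. By (6), it adds only $O(\eta)$ to $\sigma^{\rm e}$.

**Theorem 3.** *In the bounded case,*

$$C^{-1}\le\frac{\sigma^{\rm v}+\eta^2}{\sigma^{\rm e}+\eta^2}\le C .$$

The proof is in Appendix D.

### B. Critical exponents

For spring disorder, changing $\omega^2$ is the same as changing the electronic disorder strength. For mass disorder it changes $E$ and $W$ together, whereas electronic exponents are measured with one of them fixed. No monotonicity or smoothness of $\xi(E,W)$ is available to relate these directions. We show that none is needed.

Let $U$ be the set of points in the $(E,W)$ plane where $\xi$ is finite. We call two unit vectors $\theta_1,\theta_2$ *admissible* at $p\notin U$ if $U$ contains a small open circular sector with vertex $p$ and angle less than $\pi$ that has both directions in its interior. At a $C^1$ phase boundary, any two transversal directions pointing into $U$ are admissible.

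Let $\nu_-(p,\theta)$ and $\nu_+(p,\theta)$ be the lower and upper limits of

$$\frac{\ln\xi(p+t\theta)}{\ln(1/t)}\qquad\text{as }t\downarrow0 .$$

The exponent $\nu(p,\theta)$ exists when they agree.

**Theorem 4.** *(a) For spring disorder, at every mobility edge $\omega_c^2\ne0$, the lower and upper exponents equal those of the disorder-driven transition of the partner.*

*(b) For all $\Delta m$ outside a countable set, the following holds at every point $p\notin U$ of the line (5) with $\lambda\ne0$. If a direction $\theta_{\rm v}$ along the line and any other direction $\theta_{\rm e}$ are admissible at $p$, then their intervals $[\nu_-,\nu_+]$ intersect. In particular, if both exponents exist, then*

$$\nu_{\rm mass}=\nu_{\rm Anderson}.$$

*Proof.* Part (a) follows from Sec. IV A. For (b), we use the crossing argument behind Bagemihl's theorem on ambiguous boundary points [17].

Call $p$ exceptional if $\nu_+(p,\theta_1)<\nu_-(p,\theta_2)$ for some admissible pair. For such a point we can choose rationals $a<b$ and $r>0$, an arc of directions $J$, and disjoint closed arcs $J_1\ni\theta_1$ and $J_2\ni\theta_2$ in the interior of $J$. We take all the arcs to have rational endpoints, and arrange that for $0<t<r$,

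$$p+t\theta\in U\ \ (\theta\in J),\qquad \xi(p+t\theta_1)<t^{-a},\qquad \xi(p+t\theta_2)>t^{-b}.$$

There are countably many choices of $(a,b,r,J,J_1,J_2)$.

Suppose that two exceptional points $p,p'$ at distance $\delta<r$ share one choice. Neither lies in $U$, so neither $p'-p$ nor $p-p'$ has its direction in $J$. Hence $J$ lies on one side of the line $pp'$. All directions in $J_1\cup J_2$ make an angle at least $\gamma>0$ with this line, and $J_1$ is at least $\gamma$ away from $J_2$. Here $\gamma$ depends only on the arcs.

Consequently, the $J_1$ ray from one of the two points crosses the $J_2$ ray from the other. By the law of sines, the distances $t_1,t_2$ to the crossing lie between fixed positive multiples of $\delta$. For small $\delta$ both are less than $r$, and at the crossing

$$t_2^{-b}<\xi<t_1^{-a}.$$

Since $a<b$, this is impossible for small $\delta$.

Points that share a choice are thus uniformly separated, so there are only countably many exceptional points. Each point other than $(-6,0)$ lies on at most one of the lines (5). ∎

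The argument applies to any positive function on any set $U$. We may take the reciprocal of $\limsup_{\eta\to0}\sigma$, or of the typical LDOS $\limsup_{\eta\to0}\exp\mathbb E\ln\rho$, on the set where it is positive and finite. By Theorems 1(a) and 3, Theorem 4 then holds in the bounded case also for the exponents with which these two quantities vanish on the extended side.

## V. Conclusions

We have shown that, at nonzero frequency, the acoustic sum rule does not create a separate class of localization transitions in these lattices. Their spectral phases, decay lengths and LDOS exponents are those of electrons with independent site energies. For mass disorder, the numerical agreement of $\nu$ with the standard Anderson value [5] becomes an exact equality at corresponding critical points, under the conditions of Theorem 4.

We have not computed $\nu$ or proved that $\xi$ diverges as a power. Nor have we proved universality among the electronic models themselves, either along a mobility edge or between the cubic and octahedral lattices. The equality of the mass and spring exponents is now reduced to that purely electronic question.

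## Appendix A: Masses of both signs

Throughout this appendix, $\Delta m\ge2$.

*Self-adjointness.* Choose $m_*>0$ with $\mathbb P(|m_x|<m_*)<1/6$. Counting self-avoiding paths shows that the sites with $|m_x|<m_*$ almost surely form finite clusters. Their contribution to

$$\mathcal D=\sum_xm_x^{-1}|\nabla\delta_x\rangle\langle\nabla\delta_x|$$

is a direct sum of finite symmetric matrices, and the remainder is bounded. Thus $\mathcal D$ is self-adjoint on $\{v\in\ell^2:\mathcal Dv\in\ell^2\}$.

*A weighted bound on $w$.* Call a site *heavy* if its mass is at least 1, which has probability $\frac12$. On the line through $x$ parallel to the first axis, let $I_x$ be the segment joining the nearest heavy sites strictly on either side of $x$. Its length $\ell_x$ has an exponential tail and is independent of $m_x$.

One endpoint $y$ of $I_x$ differs from the source $j$. There the definition of $w$ gives $|w_y|\le|(\nabla^*v)_y|/|\lambda|$. We sum $\nabla w=(1+i\eta)v$ from $y$ to $x$ and apply the Cauchy-Schwarz inequality:

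$$|w_x|^2\le C\ell_x\sum_{y\in I_x}\sum_{b\ni y}|v_b|^2. \tag{A1}$$

Consider a bond parallel to the first axis, in a gap of length $g$ between consecutive heavy sites. It belongs to $I_x$ only for the $g+1$ sites $x$ of that gap, and these have $\ell_x\ge g$. Any segment containing $y$ contains one of the two such bonds at $y$. Hence $\sum_{x:\,y\in I_x}\ell_x^{-1}\le4$, and (A1) gives

$$\|\ell^{-1}w\|\le C\|v\| .$$

Almost surely, $\ell_x$ and hence $w_x$ grow at most logarithmically. The vector $\psi$ decays exponentially by the Combes-Thomas estimate [9]. The summation by parts leading to (8) is therefore valid, and we obtain

$$\|\psi\|^2+\|v\|^2\le C\|\ell\psi\|\,\|v\|. \tag{A2}$$

*Averaging the weight.* For $T\ge0$, put

$$R_T=\eta\sum_x\ell_x^2\,\mathbf 1_{\ell_x>T}\,|\psi_x|^2 .$$

The Green function is symmetric and its law is translation invariant, so we may exchange $x$ and the source. Since $\ell_j$ is independent of $m_j$, Eq. (6) gives

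$$\mathbb ER_T=\mathbb E\left[\ell_j^2\,\mathbf 1_{\ell_j>T}\,\rho_j^{\rm e}\right]\le Ce^{-cT}. \tag{A3}$$

From (A2) we have

$$\rho^{\rm v}_j\le C\left(T^2\rho^{\rm e}_j+R_T\right),\qquad (\rho^{\rm e}_j)^2\le CR_0\,\rho^{\rm v}_j .$$

If $\rho_j^{\rm e}\to0$ in probability, we let $\eta\to0$ and then $T\to\infty$ in the first inequality, and find $\rho_j^{\rm v}\to0$ in probability. The second inequality and $\mathbb ER_0\le C$ give the converse.

*Moments.* Let $\Theta=\|\ell\psi\|^2/\|\psi\|^2\ge1$. By (A2),

$$(C\Theta)^{-1}\le\rho^{\rm v}_j/\rho^{\rm e}_j\le C\Theta. \tag{A4}$$

Since $h$ is bounded, $c\eta\le\rho_j^{\rm e}\le1/\eta$. Thus $\Theta\le T^2+R_T/(c\eta)$, and (A3) yields

$$\mathbb P(\Theta>2T^2)\le C\eta^{-1}e^{-cT}\qquad(T\ge1).$$

Take $T=\kappa|\ln\eta|$, with $\kappa$ so large that

$$\mathbb E\left[\Theta^{|\alpha|};\ \Theta>2T^2\right]\le\tfrac12(c\eta^2)^{|\alpha|}.$$

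Any two values of $(\rho^{\rm e}_j)^\alpha$ differ by a factor of at most $(c\eta^2)^{-|\alpha|}$. Therefore

$$\mathbb E\left[\Theta^{|\alpha|}(\rho^{\rm e}_j)^\alpha;\ \Theta>2T^2\right]\le\tfrac12\,\mathbb E(\rho^{\rm e}_j)^\alpha .$$

Applying (A4) on this event and on its complement proves both bounds in Theorem 1(b). ∎

## Appendix B: Spectral types

We prove Theorem 2. Let

$$\Gamma_{ij}(z)=\langle B\delta_i,(\mathcal D-z)^{-1}B\delta_j\rangle .$$

A prime denotes the sample in which $q_j$ is replaced by an independent copy. The operator $\mathcal D$ depends on $1/q_j$, which has a density, through a term of rank one. We use two standard facts about such families [9,15]:

1. A Lebesgue null set that is independent of $q_j$ almost surely has $\mu_j$-measure zero.
2. The singular part of $\mu_j$ gives no weight to points where $\Gamma'_{jj}(\lambda+i0)$ is finite and nonreal. The continuous part gives no weight to points where $\int(t-\lambda)^{-2}d\mu_j'(t)<\infty$.

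By fact 1 and Fubini's theorem, it suffices to check conditions on the primed sample almost surely at almost every fixed $\lambda$.

*The set $\mathcal E$.* For almost every $\lambda$, all boundary values $\Gamma_{ij}=\Gamma_{ij}(\lambda+i0)$ are almost surely finite. For neighbours $i,j$ they are also nonzero, because $\Gamma_{ij}(z)$ is the Cauchy transform of a measure of total mass $\pm1$.

Fix such a $\lambda$. By Theorem 1, $\operatorname{Im}\Gamma_{jj}>0$ has positive probability exactly when $\lambda\in\mathcal E$. In particular, there is no absolutely continuous spectrum outside $\mathcal E$.

We next use a zero-one argument of the kind found in Refs. [10,18], in the form given in Ref. [19]. Suppose that $\operatorname{Im}\Gamma_{ii}=0<\operatorname{Im}\Gamma_{jj}$ for two neighbours. The matrix $\operatorname{Im}\Gamma$ is positive semidefinite, so $\Gamma_{ij}$ is real. Changing $1/q_j$ by $s\ne0$ turns $\operatorname{Im}\Gamma_{ii}$ into

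$$\frac{s^2\,\Gamma_{ij}^2\operatorname{Im}\Gamma_{jj}}{|1+s\Gamma_{jj}|^2}>0 .$$

With the other variables fixed, the supposed situation thus occurs for at most one value of $q_j$, and it has probability zero.

Hence either all $\operatorname{Im}\Gamma_{jj}$ are positive or none is. For $\lambda\in\mathcal E$, ergodicity makes the first alternative almost sure. Facts 1 and 2 give the assertions about $\mathcal E$.

*The set $\mathcal L$.* By the spectral theorem, the condition defining $\mathcal L$ means that $hf=\delta_j$ has a solution $f\in\ell^2$. Then $(\mathcal D-\lambda)Bf=\phi_j$, so

$$\int(t-\lambda)^{-2}d\mu_j(t)\le\|Bf\|^2<\infty .$$

Applied to the primed sample, this excludes continuous spectrum on $\mathcal L$.

*The set $\mathcal S$.* We first prove a zero-one law at each fixed $\lambda$; compare the almost-everywhere law of Ref. [20]. By (6), $\eta\rho_j^{\rm e}\to0$ in mean, so $\ker h=0$ almost surely. Let $Y$ be the set of $j$ for which $hf^j=\delta_j$ has a solution $f^j\in\ell^2$.

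Suppose that $j\in Y$, $i\notin Y$ and $f^j_i\ne0$. If this occurred for two values of $q_i$, with the other variables fixed, then $h$ would map the difference of the two solutions to a nonzero multiple of $\delta_i$. This contradicts $i\notin Y$. Almost surely, therefore, every $f^j$ is supported in $Y$.

Now suppose that some $i\notin Y$ has a neighbour in $Y$. Then $g=\mathbf 1_Yh\delta_i$ is nonzero and finitely supported, and $h^{-1}g$ is supported in $Y$. For $j\in Y$, however,

$$(h^{-1}g)_j=\langle f^j,g\rangle=\langle f^j,h\delta_i\rangle=0,$$

which is a contradiction. So $Y$ is either empty or the whole lattice. By ergodicity, it is almost surely empty when $\lambda\notin\mathcal L$.

We claim next that, almost surely, every atom $\lambda\ne0$ of $\mu_j$ yields a vector $w\in\ell^2$ with $h_\lambda w=0$ and $w_j\ne0$. In the bounded case this follows from (4).

For $\Delta m\ge2$, let $P_\lambda$ be the eigenprojection of $\mathcal D$. Choose a bond $b_0$ with $\langle\phi_j,P_\lambda\delta_{b_0}\rangle\ne0$, and apply (4) to $v=P_\lambda\delta_{b_0}$. The estimate (A1) holds for this pair $v,w$. By translation invariance, and since $\sum_\lambda P_\lambda\le1$,

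$$\mathbb E\sum_{b_0\in\text{unit cell}}\sum_\lambda\sum_x\ell_x\sum_{y\in I_x}\sum_{b\ni y}|P_\lambda(b,b_0)|^2=\mathbb E\,\ell_0\sum_{y\in I_0}\sum_{b\ni y}\sum_\lambda P_\lambda(b,b)\le6\,\mathbb E\,\ell_0(\ell_0+1).$$

The right-hand side is finite. Hence $w\in\ell^2$ for all atoms simultaneously, which proves the claim.

For such a vector, $h'_\lambda w=\lambda(q_j-q_j')w_j\delta_j$, so that $j\in Y'$. For $\lambda\in\mathcal S$ this happens only on a null set determined by the primed sample. By fact 1, $\mu_j$ has no atoms in $\mathcal S$. ∎

## Appendix C: Extended electronic states at fixed parameters

The finite-volume certificate in Sec. 2 of Ref. [10] reads as follows in our notation.

*There are $e_2,W_0,c,C>0$ with this property. For $-6+e_2/2<E<-6+e_2$ and $0<W<W_0$, there is a sequence $\eta\to0$, with tori of $n$ sites and side comparable to $\eta^{-20}$, on which the following event has probability tending to one. There are a set $A$ of at least $n/2$ sites and a diagonal matrix $R$ supported on $A$, with $|R_{ii}|\le C$ and $\operatorname{Im}R_{ii}\ge c$ on $A$, such that $\hat G=(H_W-E-\eta R)^{-1}$ exists and $\operatorname{Im}\hat G_{ii}\ge c$ on $A$.*

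We deduce that $(E,W)$ is of type $\mathcal E$, following the rank argument outlined in Ref. [10]. We work on the torus, with $h=H_W-E$.

Let $X=\hat G\mathbf 1_A$. The identity $\operatorname{Im}\hat G=\eta\hat G(\operatorname{Im}R)\hat G^*$ shows that every row $i\in A$ of $X$ has squared norm at least $c/\eta$, and that $\|\mathbf 1_AX\|\le C/\eta$. Consequently, $hX=\mathbf 1_A+\eta RX$ has norm at most $C$.

Let $\Pi$ be the spectral projection onto $|h|\le\tau\eta$, where $0<\tau<1$. Equation (6), at broadening $\tau\eta$, gives $\mathbb E\operatorname{rank}\Pi\le C\tau\eta n$. On the range of $1-\Pi$ we have $h^{-2}\le2\tau^{-2}(h^2+\eta^2)^{-1}$. Row $i$ of $(1-\Pi)X$ therefore has squared norm at most $C\rho_i^{\rm e}/(\tau^2\eta)$.

Put $A'=\{i\in A:\rho_i^{\rm e}\le\varepsilon\}$, and let $A'$ be empty when the event fails. We split the Hilbert-Schmidt norm between $\ker(\Pi X)$ and its orthogonal complement, whose dimension is at most $\operatorname{rank}\Pi$:

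$$\frac{c|A'|}{\eta}\le\|\mathbf 1_{A'}X\|_{\rm HS}^2\le\frac{C\varepsilon n}{\tau^2\eta}+\frac{C\operatorname{rank}\Pi}{\eta^2}.$$

Choosing first $\tau$ and then $\varepsilon$ small gives $\mathbb E|A'|\le n/8$. By translation invariance, $\mathbb P(\rho_0^{\rm e}>\varepsilon)\ge1/4$ for all small $\eta$ in the sequence. The side of the torus is of order $\eta^{-20}$, so the Combes-Thomas estimate shows that passing to $\mathbb Z^3$ changes $\rho^{\rm e}_0$ by $o(1)$. ∎

## Appendix D: Conductivity

We prove Theorem 3. Let $G=(h-i\eta)^{-1}$, and let $\tilde G$ be the matrix whose columns are the vectors $w$ of Sec. III A. Equation (7) gives

$$\tilde G=\lambda^{-1}\left[Q^{-1}B^*(\mathcal D-z)^{-1}BQ^{-1}-Q^{-1}\right]=\Big(h-\frac{i\eta}{1+i\eta}B^*B\Big)^{-1},$$

$$B\tilde GB^*=(1+i\eta)\left[1+z(\mathcal D-z)^{-1}\right].$$

The factors $B$ and $Q^{-1}$ have finite range and bounded entries. Hence $1+\|\tilde G\|_*$ and $1+\|(\mathcal D-z)^{-1}\|_*$ agree up to constant factors.

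Both $G$ and $\tilde G$ have operator norm at most $C/\eta$, and their inverses differ by an operator of norm at most $13\eta$. The resolvent identity therefore gives

$$\tilde G=ZG=GZ',$$

where $Z$, $Z'$ and their inverses have norm at most $C$.

A position coordinate $x$ commutes with $Q$. Differentiating $e^{isx}\tilde Ge^{-isx}$ at $s=0$, and doing the same for $G$, we find

$$[x,\tilde G]=-\frac{\tilde G\,[x,B^*B]\,\tilde G}{1+i\eta}=\frac{Z\,[x,G]\,Z'}{1+i\eta}.$$

Let $\|F\|_2^2=\sum_{i\in\text{unit cell}}\sum_j\mathbb E|F_{ij}|^2$. Then $\|F\|_*^2$ is the sum of $\|F\|_2^2$ and the three terms $\|[x,F]\|_2^2$. For translation-covariant matrices, $\|F\|_2=\|F^*\|_2$, and so $\|ZFZ'\|_2\le C\|F\|_2$. The same bound holds with $Z^{-1}$ and $Z'^{-1}$. Thus $\|\tilde G\|_*$ and $\|G\|_*$ agree up to constant factors. ∎
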